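\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{The Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ball}{B^n_R}
\newcommand{\super}{\mathsf{sf}}
\newcommand{\Hank}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Wr}{Wr}

\title{The Magnitude of Odd Balls via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnitude measures the size of a metric space. Willerton expressed the magnitude of an odd dimensional Euclidean ball as a ratio of Hankel determinants of reverse Bessel polynomials, interpreted both determinants using Schr\"oder paths, and deduced the behaviour of the magnitude at small and large radius. Here a short proof of the whole theorem is given. The ball is replaced by a problem in one variable with constant coefficients, whose solution is a ratio of two Wronskians. These give the asymptotics directly, and they become the Hankel determinants when one larger Wronskian is evaluated in two ways. No special function integrals or continued fractions are needed. The method also proves Willerton's conjectured formula for the derivative of the magnitude.
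\end{abstract}

\section{Introduction}

\subsection{Background}
Magnitude is an invariant of metric spaces due to Leinster~\cite{Leinster}. A finite set $A$ in Euclidean space carries a unique \define{weighting}, that is, a function $w\colon A\to\R$ with
\[
\sum_{a\in A}w(a)e^{-\|a-b\|}=1\qquad\text{for all }b\in A,
\]
and its \define{magnitude} is $|A|:=\sum_a w(a)$. The magnitude $|K|$ of a compact set $K$ is the supremum of the magnitudes of its finite subsets; Meckes~\cite{MeckesPD} proved that this agrees with the other natural definitions.

Throughout, $n=2p+1$ with $p\ge0$, and $\ball$ is the closed ball of radius $R>0$ about the origin in $\R^n$. Barcel\'o and Carbery~\cite{BC} used the potential theory of Meckes~\cite{MeckesCap} to show that $|\ball|$ is a rational function of $R$. For instance,
\[
|B^1_R|=R+1,\qquad |B^3_R|=\frac{R^3+6R^2+12R+6}{3!}.
\]

Willerton~\cite{WHankel} found the general formula, and his is the only earlier proof that we know. It constructs a weight distribution by means of a new integral identity for Bessel functions, converts the resulting determinants to Hankel form by row and column operations, and reaches lattice paths through a continued fraction of Sokal. In a second paper~\cite{WPotential} he worked with the potential function instead. That route produced the Hankel determinant in the denominator, but identifying the numerator was left open. We also use the potential function, but we obtain it by differentiating a simpler function of one variable. The numerator and denominator then come out of the same calculation.

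\subsection{The main results}
The statement needs two sets of definitions. First, the \define{reverse Bessel polynomials} are given by $\chi_0=1$, $\chi_1=R$ and
\begin{equation}\label{eq:chi}
\chi_{i+2}=R^2\chi_i+(2i+1)\chi_{i+1}.
\end{equation}
With $p$ fixed, we abbreviate their \define{Hankel determinants} to $\Hank_s:=\det[\chi_{i+j+s}]_{i,j=0}^p$. We write $\super(p):=\prod_{i=0}^p i!$ and put
\[
N_p(R):=\frac{\Hank_2}{\super(p)R^{p+1}},\qquad D_p(R):=\frac{\Hank_0}{\super(p)R^{p}}.
\]

Second, a \define{Schr\"oder path} is a path in $\Z^2$ made of \define{ascents} $(1,1)$, \define{descents} $(1,-1)$ and \define{flat steps} $(2,0)$. Let $X_k$ be the set of families $(\gamma_0,\dots,\gamma_k)$ of vertex-disjoint Schr\"oder paths in which $\gamma_i$ runs from $(-i,i)$ to $(i,i)$. Thus $\gamma_0$ is a single point, and $X_{-1}$ contains only the empty family. For $a=0,1,2$, the weighting $W_a$ gives an ascent weight $1$, a flat step weight $R$, and a descent starting at height $y$ weight $y+1-a$.\footnote{These are the weightings in the figures and examples of~\cite{WHankel}. The sentence defining $W_2$ there has $y$ and $y-1$ interchanged.} The weight of a path or family is the product of the weights of its steps.

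\begin{mainthm}[Willerton~\cite{WHankel}]
Let $n=2p+1$ and $\kappa=\frac12(p+1)(p+2)$.
\begin{enumerate}
\item[(i)] For every $R>0$,
\[
|\ball|=\frac{\det[\chi_{i+j+2}(R)]_{i,j=0}^p}{n!\,R\det[\chi_{i+j}(R)]_{i,j=0}^p}=\frac{N_p(R)}{n!\,D_p(R)}.
\]
\item[(ii)] The numerator and denominator count weighted families of paths:
\[
N_p(R)=\sum_{\sigma\in X_{p+1}}W_2(\sigma),\qquad D_p(R)=\sum_{\sigma\in X_{p-1}}W_0(\sigma).
\]
\item[(iii)] They are monic integer polynomials, of degrees $\kappa$ and $\kappa-n=\frac12p(p-1)$ respectively, with every coefficient positive. Moreover $N_p(0)=n!\,D_p(0)$, so $|\ball|\to1$ as $R\to0$.
\item[(iv)] As $R\to\infty$,
\begin{align*}
N_p(R)&=R^\kappa+\tfrac{(p+1)^2(p+2)}{2}R^{\kappa-1}+\tfrac{p(p+1)^3(p+2)(p+3)}{8}R^{\kappa-2}+O(R^{\kappa-3}),\\
D_p(R)&=R^{\kappa-n}+\tfrac{(p-1)p(p+1)}{2}R^{\kappa-n-1}+\tfrac{(p-2)(p-1)p(p+1)^3}{8}R^{\kappa-n-2}+O(R^{\kappa-n-3}),\\
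|\ball|&=\frac1{n!}\Bigl(R^n+\tfrac{n(n+1)}2R^{n-1}+\tfrac{(n-1)n(n+1)^2}{8}R^{n-2}\Bigr)+O(R^{n-3}).
\end{align*}
\end{enumerate}
\end{mainthm}

\begin{proof}[Sketch proof]
There are four steps.
\begin{enumerate}
\item Build the potential function from an odd polynomial, which gives the magnitude as a ratio of Wronskians.
\item Read off the three leading terms of these Wronskians.
\item Identify each Wronskian with a Hankel determinant, up to a monomial.
\item Expand the Hankel determinants as sums over paths. This gives positivity and also determines the monomials.\qedhere
\end{enumerate}
\end{proof}

Beyond standard calculus and Sobolev space facts, we quote only the Fourier transform of $e^{-\|x\|}$ and the Lindstr\"om--Gessel--Viennot Lemma.

\subsection{How the proof goes}
Write $\partial=\dd/\dd r$. Everything is built from the two operators
\[
L:=(1+\partial)^{p+1},\qquad T:=-\tfrac1r\,\partial .
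\]
The kernel of $L$ consists of the functions $e^{-r}q(r)$ with $q$ a polynomial of degree at most $p$. Let $\Wr(f_0,\dots,f_{k-1}):=\det[\partial^if_j]_{i,j=0}^{k-1}$ denote the \define{Wronskian}, an empty determinant being $1$. For $k\ge0$ and $\eps\in\{0,1\}$ define the polynomial
\[
S_{k,\eps}(r):=\frac1{v_k}\Wr\bigl(Lr^{\eps},Lr^{\eps+2},\dots,Lr^{\eps+2k-2}\bigr),
\qquad v_k:=\prod_{0\le i<j<k}2(j-i).
\]
We write $f\doteq g$ to mean that $f=c\,r^m g$ for some constant $c\neq0$ and some $m\in\Z$.

\begin{thm}\label{thm:ratio}
If $S_{p,0}(R)\ne0$ then $\displaystyle|\ball|=\frac{S_{p+1,1}(R)}{n!\,S_{p,0}(R)}$.
\end{thm}

\begin{thm}\label{thm:wronskian}
Let $d=\binom k2+k\eps$ and $s=k+\eps-p$.
\begin{enumerate}
\item[(a)] $S_{k,\eps}(r)=(r+p+1)^d+O(r^{d-3})$ as $r\to\infty$.
\item[(b)] If $s\ge0$ then $S_{k,\eps}(r)\doteq\Hank_s(r)$.
\end{enumerate}
\end{thm}

These are proved in Sections~\ref{sec:ratio} and~\ref{sec:wronskian}. Parts (ii) and (iii) of the Main Theorem, apart from the limit at $R=0$, concern only polynomials and are proved directly in Section~\ref{sec:paths}. The pieces fit together as follows.

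\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:wronskian}(b) gives $S_{p+1,1}\doteq N_p$ and $S_{p,0}\doteq D_p$. In each case both sides are monic of the same degree, by Theorem~\ref{thm:wronskian}(a) and (iii). Hence
\[
S_{p+1,1}=N_p,\qquad S_{p,0}=D_p.
\]
Since $D_p$ has positive coefficients, Theorem~\ref{thm:ratio} applies for every $R>0$. This proves (i), and with it the limit in (iii). Theorem~\ref{thm:wronskian}(a) now says that
\[
N_p(R)=(R+p+1)^\kappa+O(R^{\kappa-3}),\qquad D_p(R)=(R+p+1)^{\kappa-n}+O(R^{\kappa-n-3}),
\]
and so
\[
|\ball|=\frac1{n!}\Bigl(R+\frac{n+1}2\Bigr)^n+O(R^{n-3}).
\]
Expanding these three powers by the binomial theorem gives (iv).
\end{proof}

\subsection{An example}
Take $n=3$, so that $L=(1+\partial)^2$. Then $S_{1,0}=1$ and
\[
S_{2,1}=\frac12\begin{vmatrix} r+2& r^3+6r^2+6r\\ 1&3r^2+12r+6\end{vmatrix}=r^3+6r^2+12r+6=(r+2)^3-2.
\]
This recovers the value of $|B^3_R|$ above. It also agrees with $\Hank_2=\chi_2\chi_4-\chi_3^2=R^2(R^3+6R^2+12R+6)$.

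\subsection{Further observations and sources}
The following formula was conjectured in~\cite{WPotential}, and we have not seen it proved elsewhere. It plays no part in the Main Theorem, and is deduced in Section~\ref{sec:derivative}.

\begin{cor}\label{cor:derivative}
For every $R>0$, $\displaystyle\frac{\dd}{\dd R}|\ball|=\frac{\Hank_1^2}{(2p)!\,R^2\,\Hank_0^2}$.
\end{cor}

The polynomials $S_{k,1}$ are known in another setting. By the Wronskian formula of Kajiwara and Masuda~\cite{KM} (see also~\cite[Section~2]{CLL}), they are the Umemura polynomials of the third Painlev\'e equation with parameter $p+1$. Our proof of Theorem~\ref{thm:wronskian}(a) uses a familiar property of such $2$-reduced Schur functions, their independence of the even variables.

Several other ingredients are borrowed. The functions $\psi_i$ below come from~\cite{BC}, and Hankel matrices are produced from them by means of $T$ in~\cite{WPotential}. Changing dimension with $T$ is the classical device for the wave equation in odd dimensions~\cite[Section~2.4]{Evans}, and the first evaluation in Section~\ref{sec:two} is the Wronskian factorization familiar from Darboux--Crum transformations~\cite{Crum}. Section~\ref{sec:paths} keeps the plan of~\cite{WHankel}, namely to count disjoint paths and strip off forced steps; see also~\cite{EuFu}. It starts from the path count in~\cite{WBlog}, which Willerton credits to Sokal. What we add is the reduction of the ball to one variable, the passage from there to both Hankel determinants, and a choice of endpoints and a Schur complement that shorten the path argument.

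\section{Magnitude as a ratio of Wronskians}\label{sec:ratio}

\subsection{Potential functions}
Let $\omega_n$ be the volume of the unit $n$-ball. The next lemma is general background, due to Meckes~\cite{MeckesCap}, Barcel\'o and Carbery~\cite{BC}, and Leinster and Meckes~\cite{LM}. We include a proof so that the argument starts from the definition of magnitude.

\begin{lemma}\label{lem:potential}
Suppose that $h$ is an integrable function in the Sobolev space $H^{p+1}(\R^n)$, with $h=1$ on $\ball$ and $(I-\Delta)^{p+1}h=0$ outside $\ball$. Then
\[
|\ball|=\frac1{n!\,\omega_n}\int_{\R^n}h .
\]
\end{lemma}

\begin{proof}
Give $H^{p+1}(\R^n)$, whose elements are continuous, the inner product for which
\[
\langle f,\varphi\rangle=\frac1{n!\,\omega_n}\int f\,(I-\Delta)^{p+1}\varphi
\]
whenever $\varphi$ is a test function. The Fourier transform of $e^{-\|x\|}$ is $n!\,\omega_n(1+\|\xi\|^2)^{-p-1}$ (see~\cite[Chapter~I]{SW}), so the functions $k_y:=e^{-\|\cdot-y\|}$ satisfy $\langle f,k_y\rangle=f(y)$.

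For finite $A\subset\ball$, let $\sum_a w(a)k_a$ be the orthogonal projection of $h$ onto the span of $\{k_a\}_{a\in A}$. It agrees with $h$ on $A$, so $w$ is the weighting on $A$ and the squared norm of the projection is $|A|$. Therefore $|\ball|$ is the squared norm of the projection of $h$ onto the closed span $\mathcal K$ of $\{k_y\}_{y\in\ball}$.

Now $\mathcal K^\perp$ consists of the functions vanishing on $\ball$. By dilating slightly, mollifying and cutting off, each of these is a limit of test functions supported outside $\ball$, and so is orthogonal to $h$. Hence $h\in\mathcal K$ and $|\ball|=\langle h,h\rangle$.

Finally, take a test function $\varphi$ equal to $1$ on $\ball$ and put $\varphi_t=\varphi(\cdot/t)$ for $t\ge1$. Then $h-\varphi_t\in\mathcal K^\perp$, so $|\ball|=\langle h,\varphi_t\rangle$. As $t\to\infty$, the functions $(I-\Delta)^{p+1}\varphi_t$ tend to $1$ pointwise and boundedly, and dominated convergence finishes the proof.
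\end{proof}

\subsection{Reduction to one variable}
On radial functions in $\R^{2k+1}$ the Laplacian is
\[
\Delta_k=\partial^2+\tfrac{2k}r\partial=r^2T^2-(2k+1)T.
\]
Since $T(r^2g)=r^2Tg-2g$, we have $T\Delta_k=\Delta_{k+1}T$. So in $\R^n$, away from the origin,
\begin{equation}\label{eq:intertwine}
(I-\Delta)\,T^p=T^p(1-\partial^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $c=(-1)^p2^pp!$, so that $T^pr^{2p}=c$ and $(-1)^pv_{p+1}/v_p=c$. As usual $(-1)!!=1$.

\emph{An odd polynomial.} Choose $\Phi=r^n+\sum_{j=0}^{p-1}c_jr^{2j+1}$ so that
\begin{equation}\label{eq:conditions}
(L\Phi)^{(i)}(R)=0\qquad\text{for }1\le i\le p.
\end{equation}
Because $\partial Lr^{2j+1}=(2j+1)Lr^{2j}$, this linear system for the $c_j$ has determinant $(2p-1)!!\,v_pS_{p,0}(R)$, which is non-zero. Let $M=(L\Phi)(R)$. In the Wronskian defining $S_{p+1,1}$ we may replace $Lr^n$ by $L\Phi$. At $r=R$ the last column is then $(M,0,\dots,0)$, and the minor of $M$ is the determinant just mentioned. Expanding along that column gives
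\begin{equation}\label{eq:M}
(2p-1)!!\,M=c\,\frac{S_{p+1,1}(R)}{S_{p,0}(R)}.
\end{equation}

\emph{Its continuation.} Let $G$ be the solution of $LG=M$ with $G^{(i)}(R)=\Phi^{(i)}(R)$ for $0\le i\le p$. Then $G-M\in\ker L$, so it decays exponentially together with its derivatives. The function $G-\Phi$ vanishes at $R$ to order at least $p+1$, and $L$ lowers such an order of vanishing by exactly $p+1$. But by~\eqref{eq:conditions}, $L(G-\Phi)=M-L\Phi$ still vanishes to order at least $p+1$. So $G-\Phi$ vanishes to order at least $2p+2$, and
\[
F(r):=\begin{cases}\Phi(r)&0\le r\le R,\\ G(r)&r\ge R\end{cases}
\]
is of class $C^{2p+1}$, with $F(0)=0$ and $F(\infty)=M$.

\emph{The potential function.} Regard $h:=T^pF'/(nc)$ as a radial function on $\R^n$. As $\Phi'$ is an even polynomial with leading term $nr^{2p}$, we have $h=1$ on $\ball$. Outside the ball, \eqref{eq:intertwine} gives
\[
nc\,(I-\Delta)^{p+1}h=T^p(1-\partial)^{p+1}\partial LG=0.
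\]
Also $h$ is of class $C^p$, is smooth up to the sphere from either side, and decays exponentially with its derivatives. Hence it is integrable and lies in $H^{p+1}(\R^n)$, and Lemma~\ref{lem:potential} applies.

For $1\le k\le p$ and $g=T^{k-1}F'$, which is a polynomial near $0$, integration by parts gives
\[
\int_0^\infty (Tg)\,r^{2k}\,\dd r=(2k-1)\int_0^\infty g\,r^{2k-2}\,\dd r .
\]
Using this $p$ times,
\[
n!\,|\ball|=n\int_0^\infty h\,r^{2p}\,\dd r=\frac{(2p-1)!!}{c}\int_0^\infty F'\,\dd r=\frac{(2p-1)!!\,M}{c},
\]
and the theorem follows from~\eqref{eq:M}.
\end{proof}

\section{Wronskians and Hankel determinants}\label{sec:wronskian}

\subsection{Leading terms}
\begin{proof}[Proof of Theorem~\ref{thm:wronskian}(a)]
Put $m=p+1$. From the series for $\log(1+t)$ we have $(1+t)^m=e^{mt}a(t)e^{-mt^2/2}$, where $a(t)=1+O(t^3)$ is a power series. So on polynomials
\[
L=e^{m\partial}\,a(\partial)\,e^{-m\partial^2/2}.
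\]
The last factor adds to each $r^{\eps+2j}$ a combination of lower powers of the same parity, so omitting it does not change the Wronskian. The first factor substitutes $r+m$ for $r$. The middle factor adds to each $r^b$ terms of degree at most $b-3$. Now expand by multilinearity, using
\[
\Wr(r^{b_0},\dots,r^{b_{k-1}})=\prod_{i<j}(b_j-b_i)\cdot r^{\sum_j b_j-\binom k2}.
\]
The term with all $b_j=\eps+2j$ contributes $v_k(r+m)^d$, and every other term has degree at most $d-3$.
\end{proof}

\subsection{The reverse Bessel polynomials}
Let $\psi_i:=T^ie^{-r}$ for $i\ge0$. We need two classical facts~\cite{Grosswald}.

\begin{lemma}\label{lem:bessel}
For $i\ge0$ we have $\chi_i(r)=e^rr^{2i}\psi_i(r)$ and $\chi_{i+1}(r)=r\,\theta_i(r)$, where
\[
\theta_i(r):=\sum_{j=0}^i c_{i,j}\,r^{i-j},\qquad c_{i,j}:=\binom{i+j}{2j}(2j-1)!!=\frac{(i+j)!}{2^jj!\,(i-j)!}.
\]
\end{lemma}

\begin{proof}
The identity $r^2\psi_{i+2}=\psi_i+(2i+1)\psi_{i+1}$ holds for $i=0$, and applying $T$ turns it into the same identity for $i+1$. So $e^rr^{2i}\psi_i$ satisfies~\eqref{eq:chi}, and it has the right initial values. The second claim says that $\psi_{i+1}=e^{-r}\sum_jc_{i,j}r^{-i-1-j}$. This also follows inductively on applying $T$, because $c_{i+1,j}=c_{i,j}+(i+j)c_{i,j-1}$, where $c_{i,j}=0$ unless $0\le j\le i$.
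\end{proof}

Extend the sequence to negative indices by setting $\psi_{i-1}(r):=\int_r^\infty t\,\psi_i(t)\,\dd t$ for $i\le0$. Then $T\psi_i=\psi_{i+1}$ for all $i\in\Z$. For $j\ge0$, both $\psi_{-j}$ and $r\psi_{1-j}=-\psi_{-j}'$ are $e^{-r}$ times a polynomial of degree exactly $j$. Consequently, for either value of $\eps$,
\begin{equation}\label{eq:basis}
r^\eps\psi_{\eps-p},\ r^\eps\psi_{\eps-p+1},\ \dots,\ r^\eps\psi_{\eps}\quad\text{is a basis of }\ker L.
\end{equation}

\subsection{One Wronskian evaluated in two ways}\label{sec:two}
\begin{proof}[Proof of Theorem~\ref{thm:wronskian}(b)]
Consider
\[
\Omega:=\Wr\bigl(r^\eps\psi_{\eps-p},\dots,r^\eps\psi_\eps,\ r^\eps,r^{\eps+2},\dots,r^{\eps+2k-2}\bigr).
\]
Its rows come from the operators $\partial^i$ for $0\le i\le p+k$. Suppose that each $\partial^i$ is replaced by an operator of order $i$ whose leading coefficient is a non-zero constant times an integer power of $r$. This is a triangular change of rows, so it preserves $\Omega$ up to $\doteq$. We make two such choices.

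First use $1,\partial,\dots,\partial^p,L,\partial L,\dots,\partial^{k-1}L$. By~\eqref{eq:basis}, the last $k$ operators kill the first $p+1$ functions, so the matrix is block triangular. One diagonal block gives the Wronskian of a basis of $\ker L$, which is a non-zero constant times $e^{-(p+1)r}$ by Abel's formula. The other gives $v_kS_{k,\eps}$. Thus
\[
\Omega\doteq e^{-(p+1)r}S_{k,\eps}.
\]

Next use the operators $f\mapsto T^i(r^{-\eps}f)$. Since $T^ir^{2j}$ is zero for $i>j$ and a non-zero constant for $i=j$, the last $k$ columns vanish below the first $k$ rows, and in those rows they form a triangular block with non-zero constant determinant. The complementary block gives
\[
\Omega\doteq\det\bigl[T^{k+i}\psi_{\eps-p+j}\bigr]_{i,j=0}^p=\det[\psi_{i+j+s}]_{i,j=0}^p\doteq e^{-(p+1)r}\Hank_s,
\]
where the last step uses Lemma~\ref{lem:bessel}. Comparing the two evaluations proves the claim.
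\end{proof}

\section{Schr\"oder paths}\label{sec:paths}
Along a Schr\"oder path, $y+x$ never decreases and $y-x$ never increases. So every family in $X_k$ lies in the cone $y\ge|x|$. In particular its paths other than $\gamma_0$, which avoid the origin, stay at height at least $1$.

\subsection{The combinatorial formulae}\label{sec:formulae}
Here we prove part (ii) of the Main Theorem. We work in the half-plane $y\ge0$ with the weighting $W_1$, in which a descent from height $y$ has weight $y$.

\begin{lemma}[see~\cite{WBlog}]\label{lem:paths}
The Schr\"oder paths in $y\ge0$ from $(x,0)$ to $(x+2i,0)$ have total $W_1$-weight $\theta_i(R)$.
\end{lemma}

\begin{proof}
Read a perfect matching of $2j$ points on a line from left to right, recording an ascent when a pair opens and a descent when one closes. At height $y$ there are $y$ open pairs that could close. Hence the paths with $j$ ascents, $j$ descents and no flat steps have total weight $(2j-1)!!$, the number of matchings. There are $\binom{i+j}{2j}$ ways to insert $i-j$ flat steps into such a path.
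\end{proof}

The Lindstr\"om--Gessel--Viennot Lemma~\cite{AZ} says the following. Let $U_0,\dots,U_q$ and $V_0,\dots,V_q$ be vertices of a finite acyclic directed graph with weighted edges, and suppose that every family of $q+1$ disjoint paths from the $U$s to the $V$s joins $U_i$ to $V_i$. If $m_{ij}$ is the total weight of the paths from $U_i$ to $V_j$, then $\det[m_{ij}]$ is the total weight of these disjoint families.

We take $U_i=(-2i-1,0)$ and $V_i=(2i+1,0)$, so that $m_{ij}=\theta_{i+j+1}$. The Schr\"oder steps between points with $x+y$ odd form a planar graph, and the endpoints lie along its lower boundary. So a disjoint family consists of nested paths $\gamma_i$ from $U_i$ to $V_i$, as required. Such a family has forced steps:
\begin{equation}\label{eq:forced}
\text{if $\gamma_{i-1}$ begins with $e\ge0$ ascents, then $\gamma_i$ begins with $e+1$ ascents.}
\end{equation}
Indeed, from $U_i+(t,t)$ with $0\le t\le e$, a flat step lands on $\gamma_{i-1}$, and a descent either lands on $\gamma_{i-1}$ or leaves the half-plane. By reflection, the same holds for final descents.

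\medskip\noindent\emph{The numerator.} By Lemma~\ref{lem:bessel}, $\Hank_2=R^{p+1}\det[\theta_{i+j+1}]_{i,j=0}^p$, and this last determinant counts the disjoint families $(\gamma_0,\dots,\gamma_p)$. By~\eqref{eq:forced}, $\gamma_i$ begins with $i$ ascents and ends with $i$ descents, and these steps have weight $i!$. Remove them, leaving a path from $(-i-1,i)$ to $(i+1,i)$. Raise all the paths by one unit and add the one-point path at the origin. This gives a member of $X_{p+1}$ and turns $W_1$ into $W_2$.

Every member of $X_{p+1}$ arises exactly once, because its non-trivial paths stay at height at least $1$ and the removed steps can be restored outside the cone. Therefore
\[
\Hank_2=R^{p+1}\super(p)\sum_{\sigma\in X_{p+1}}W_2(\sigma).
\]

\medskip\noindent\emph{The denominator.} Clearing the first column of $\Hank_0$ with the entry $\chi_0=1$ gives
\[
\Hank_0=\det[\chi_{i+j+2}-\chi_{i+1}\chi_{j+1}]_{i,j=0}^{p-1}=R^p\det[\theta_{i+j+1}-R\,\theta_i\theta_j]_{i,j=0}^{p-1}.
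\]
Here $R\,\theta_i\theta_j$ is the total weight of the paths from $U_i$ to $V_j$ that use the flat step from $U_0$ to $V_0$. So the last determinant counts the disjoint families $(\gamma_0,\dots,\gamma_{p-1})$ in the graph with that one edge deleted.

In this graph $\gamma_0$ must be an ascent followed by a descent. By~\eqref{eq:forced}, $\gamma_i$ then begins with $i+1$ ascents and ends with $i+1$ descents, of weight $(i+1)!$. Remove these steps and lower the paths by one unit. As before this is a bijection, now onto $X_{p-1}$, and it turns $W_1$ into $W_0$. Therefore
\[
\Hank_0=R^{p}\super(p)\sum_{\sigma\in X_{p-1}}W_0(\sigma).\tag*{$\square$}
\]

\subsection{The coefficients}\label{sec:coefficients}
Here we prove the statements about $N_p$ and $D_p$ in part (iii). Every descent in a family $\sigma\in X_k$ starts at height at least $2$. So if $\sigma$ has $j$ descents in all, then $W_a(\sigma)$ is a positive integer times $R^{k(k+1)/2-j}$. Only the family of horizontal paths has $j=0$, and its coefficient is $1$. Hence $\sum_{\sigma\in X_k}W_a(\sigma)$ is a monic integer polynomial of degree $k(k+1)/2$.

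For positivity we need every $j$ from $0$ to $k(k+1)/2$ to occur. Take $a_0\le\dots\le a_k$ with $0\le a_i\le i$, and let $\gamma_i$ consist of $a_i$ ascents, then $i-a_i$ flat steps, then $a_i$ descents. Its height above $x$ is $\min(i+a_i,\,2i-|x|)$, which is strictly increasing in $i$, so the paths are disjoint. Start with all $a_i=0$ and raise $a_k$ one unit at a time to $k$, then $a_{k-1}$ to $k-1$, and so on. In this way $j=\sum a_i$ takes every value.

The constant term comes from families without flat steps. In such a family $\gamma_i$ has a vertex on the line $x=0$ at one of the heights $0,2,\dots,2i$. These vertices are distinct, so by induction $\gamma_i$ reaches height $2i$ there. Thus there is just one such family, and in it $\gamma_i$ descends from the heights $2i,\dots,i+1$. Multiplying the weights,
\[
N_p(0)=\prod_{i=1}^{p+1}\frac{(2i-1)!}{(i-1)!}=\frac{1}{\super(p)}\prod_{i=0}^{p}(2i+1)!,
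\qquad
D_p(0)=\prod_{i=0}^{p-1}\frac{(2i+1)!}{(i+1)!}=\frac1{\super(p)}\prod_{i=0}^{p-1}(2i+1)!.
\]
Hence $N_p(0)=n!\,D_p(0)$, which completes the proof of the Main Theorem.\qed

\subsection{The derivative}\label{sec:derivative}
\begin{proof}[Proof of Corollary~\ref{cor:derivative}]
Let $\mathbf f=(Lr,Lr^3,\dots,Lr^{2p-1})$ and $g=Lr^{2p+1}$. Jacobi's identity for Wronskians states that
\[
\left(\frac{\Wr(\mathbf f,g)}{\Wr(\mathbf f,1)}\right)'=\frac{\Wr(\mathbf f)\,\Wr(\mathbf f,1,g)}{\Wr(\mathbf f,1)^2}.
\]
Up to non-zero constants, $\Wr(\mathbf f,g)$ and $\Wr(\mathbf f)$ are $S_{p+1,1}$ and $S_{p,1}$. Expanding along the column of the function $1$ shows likewise that $\Wr(\mathbf f,1)$ and $\Wr(\mathbf f,1,g)$ are $S_{p,0}$ and $S_{p+1,0}$. So Theorems~\ref{thm:ratio} and~\ref{thm:wronskian}(b) give $\frac{\dd}{\dd R}|\ball|\doteq\Hank_1^2/\Hank_0^2$.

It remains to find the monomial. The argument of Section~\ref{sec:formulae}, with endpoints $(-2i,0)$ and $(2i,0)$ and no vertical shift, gives
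\[
\Hank_1=R^{p+1}\det[\theta_{i+j}]_{i,j=0}^p=R^{p+1}\super(p)\sum_{\sigma\in X_p}W_1(\sigma).
\]
By Section~\ref{sec:coefficients} it follows that $\Hank_1/\Hank_0\sim R^{p+1}$ as $R\to\infty$. On the other hand, $|\ball|$ is a rational function asymptotic to $R^n/n!$, so its derivative is asymptotic to $R^{2p}/(2p)!$. The monomial is therefore $1/((2p)!\,R^2)$.
\end{proof}

\end{document}
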